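\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[centering,vscale=0.75,hscale=0.7]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bbk}{\Bbbk}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\bt}{\mathbf t}
\newcommand{\bs}{\mathbf s}
\newcommand{\dbb}[1]{[\![#1]\!]}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
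\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{Unfolding of equivariant F-bundles via exponential twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the unfolding theorem for equivariant F-bundles of
Hinault, Li, Yu, Zhang and Zhang. A closed formula for the maximal unfolding
replaces the order-by-order solution of the flatness equations. We also show
that the existence statement, as originally formulated, is missing a hypothesis
on the connection in the $u$-direction, and we determine the necessary and
sufficient one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}

When the cohomology of a smooth projective variety is generated by divisors, its
big quantum cohomology can be recovered from the small one \cite{KM}. Hertling
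and Manin \cite{HM} turned this into a theorem on meromorphic connections: under
an injectivity condition and a generation condition, a (TE)-structure has a
universal unfolding. Hinault, Li, Yu, Zhang and Zhang \cite{HLYZZ} extended the
theorem to equivariant F-bundles, and deduced mirror symmetry for the big quantum
cohomology of flag varieties. Their mirror theorem has since been used to prove
that this cohomology is generically semisimple \cite{LLYZ}.

The construction in \cite{HLYZZ} follows \cite{HM}. One chooses a framing, using
\cite{HYZZ}, and an auxiliary connection in the $u$-direction. One then solves ten
families of matrix equations, order by order and one parameter at a time,
checking at each order that five of them propagate. A further system of
differential equations is solved for the actual $u$-direction.

The purpose of this paper is to replace that construction by a formula. The
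operators $p_i=u\nabla_{t_i}$ of a connection on $\cH$ commute. For any
polynomials $P_1,\dots,P_\ell$, the subspace
\begin{equation}\label{eq:intro}
  \exp\Big(\frac1u\sum_a s_aP_a(p)\Big)\,\cH\dbb{s}\ \subset\ \cH[u^{-1}]\dbb{s}
\end{equation}
turns out to be an unfolding of $\cH$. Its connection is inherited from the
ambient space, which is a constant family in $s$, so flatness is automatic.

\subsection{Main results}

Let $\bbk$ be a field of characteristic zero and $R$ a nonzero commutative
$\bbk$-algebra with a countable basis. An equivariant F-bundle $\cF$ consists of
an $R$-linear (T)-structure $\cH_R$ of finite rank over $R\dbb{t}$, and of an
operator $U=\nabla_{u^2\partial_u}$ on the associated $\bbk$-linear (T)-structure
$\cH$. The operator $U$ need not be $R$-linear. We recall the definitions in
Section~\ref{sec:def}.

Let $H$ be the fiber of $\cH_R$ at $t=u=0$, and let $\mu_i\in\End_R(H)$ be the
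\emph{residues}, induced by the operators $u\nabla_{t_i}$. For $v\in H$, define
$\mu_v\colon\bigoplus_iR\partial_{t_i}\to H$ by $\partial_{t_i}\mapsto\mu_iv$. The
conditions on $v$ considered in \cite{HLYZZ} are:
\begin{itemize}[leftmargin=4em]
\item[(IC)] $\ker\mu_v=0$.
\item[(GC)] $R[\mu]v=H$, where $R[\mu]$ is the algebra generated by the residues.
\item[(GC')] $R$ is a domain and $R[\mu]v$ spans $H\otimes_R\Frac(R)$.
\end{itemize}
We also consider an \emph{order condition} on $\cF$:
\begin{itemize}[leftmargin=4em]
\item[(OC)] $[r_1,[r_2,\dots[r_m,U]\dots]]\,\cH\subset u^m\cH$ for all $m\ge1$ and
$r_1,\dots,r_m\in R$.
\end{itemize}

\begin{theorem}[Unfolding of equivariant F-bundles]\label{thm:main}
Let $\cF$ be an equivariant F-bundle and $v\in H$.
\begin{enumerate}[wide]
\item Assume that $v$ satisfies (IC) and (GC), and that $\coker\mu_v$ is free.
Then $\cF$ has a maximal unfolding with cyclic vector $v$ if and only if it
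satisfies (OC).
\item Assume that $v$ satisfies (GC'). Then there is exactly one isomorphism
between any two maximal unfoldings of $\cF$ with cyclic vector $v$.
\item Every framing of $\cF$ extends uniquely to every maximal unfolding.
\end{enumerate}
\end{theorem}

This is the main theorem of \cite{HLYZZ} (Theorem~1.1 there), with one
correction. In \emph{loc.\ cit.}, existence is asserted without (OC). That
assertion is false: Example~\ref{ex:counter} is a counterexample of rank two.
Since (OC) is necessary, part (1) proves the original assertion in every case in
which it is true. Parts (2) and (3) are unchanged.

The condition (OC) is vacuous for $R=\bbk$. It is automatic when the residues have
no common kernel (Proposition~\ref{prop:OC}), and it holds in equivariant quantum
cohomology (Example~\ref{ex:QH}). The mirror theorem of \cite{HLYZZ} invokes only
part (2), so the correction does not affect it.

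\subsubsection{Outline of the proof}

For existence, we choose the $P_a$ in \eqref{eq:intro} so that the vectors
$P_a(\mu)v$ complete the $\mu_iv$ to a basis of $H$. A single commutator
computation (Proposition~\ref{prop:twist}) shows both that \eqref{eq:intro} is a
free module and that $U$ preserves it. No framing is chosen and no differential
equation is solved. For uniqueness, we encode a (T)-structure by one matrix-valued
function, and look at the lowest term of the difference of two such functions
(Theorem~\ref{thm:unique}). The only outside result that we use is the formal
inverse function theorem.

\subsubsection{Related works}

Exponentials such as the one in \eqref{eq:intro} come from Gromov--Witten theory.
They occur in the proof of the quantum Lefschetz theorem \cite{CG}. Givental
\cite[Theorem~1]{Giv} uses them to reconstruct the Lagrangian cone from one of its
points, and refers to earlier instances in \cite[Example~4.14]{Iri08} and
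\cite[\S5.4]{CFK}. In his argument the cone is supplied by Gromov--Witten theory.
Our contribution is a direct proof that the exponential produces an unfolding of
an arbitrary (T)-structure, together with the control of the $u$-direction.

The coordinates in our uniqueness proof, and the way the generation condition
enters it, are those of \cite[proof of Theorem~2.5]{HM}. The extension of framings
(Lemma~\ref{lem:framing}) is known in several forms, see
\cite{Guest,Iri06,DH,HYZZ}; we prove it using the classical radial gauge.
Lemma~\ref{lem:U} is contained in \cite[\S3]{HLYZZ}, and we include its short
proof.

\section{(T)-structures and equivariant F-bundles}\label{sec:def}

This section recalls the definitions of \cite[\S\S2--3]{HLYZZ}.

\subsection{Completions}

For a countable set of variables $x=(x_i)$, we write $M\dbb{x}$ for the product of
copies of $M$ indexed by the monomials in $x$. A free $R\dbb{x,u}$-module means a
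module isomorphic to $H\dbb{x,u}$, with $H$ a discrete free $R$-module. It carries
the product topology, and maps between such modules are required to be continuous.
Linear maps are thus power series with coefficients in $\Hom_R(H,H')$. Recall that
a power series with constant term $1$, over any ring, is invertible.

\subsection{F-bundles, unfoldings and framings}

\begin{definition}
An $R$-linear \emph{(T)-structure} over $R\dbb{x}$ is a free $R\dbb{x,u}$-module
$\cH$ with commuting $R\dbb{u}$-linear operators
$\nabla_{x_i}\colon\cH\to u^{-1}\cH$ obeying the Leibniz rule. An \emph{F-bundle
structure} on it is an operator $U=\nabla_{u^2\partial_u}\colon\cH\to\cH$ such that
\[
  [U,f]=u^2\partial_uf\quad(f\in R\dbb{x,u}),\qquad [U,\nabla_{x_i}]=0 .
\]
Commutators are computed on $\cH[u^{-1}]$. A \emph{morphism} from $\cH/R\dbb{x}$ to
$\cH'/R\dbb{x'}$ is a continuous $R$-algebra map $f\colon R\dbb{x'}\to R\dbb{x}$
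with a linear map $\phi\colon\cH\to f^*\cH'$ respecting the connections.
\end{definition}

An \emph{unfolding} of $\cH$ is an object $\cH'$ over some $R\dbb{x,y}$ with an
isomorphism $\cH\simeq\cH'|_{y=0}$. We use this isomorphism to identify the fibers
at the origin. A \emph{morphism of unfoldings} is a morphism $(f,\phi)$, with
$\phi$ invertible, that commutes with the morphisms from $\cH$. A (T)-structure is
\emph{maximal} with \emph{cyclic vector} $v$ if $\mu_v$ is bijective.

We normalize trivializations $\cH\simeq H\dbb{x,u}$ to be the identity on the fiber
$H$. In a trivialization we write
\[
  \nabla_{x_i}=\partial_{x_i}+u^{-1}\Omega_i(x,u),\qquad
  U=u^2\partial_u+\sum_{j\ge0}u^jU_j(x).
\]
It is a \emph{framing} of the (T)-structure if the $\Omega_i$ do not depend on $u$.
It is a framing of the F-bundle if moreover $U_j=0$ for $j\ge2$. The pullback of a
framing is a framing.

\subsection{Equivariant F-bundles}

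Fix a $\bbk$-basis $(\lambda_k)$ of $R$. To a finite set of variables $t=(t_i)$ we
attach variables $\bt=(t_{i,k})$ and the substitution
\[
  \psi\colon R\dbb{t}\longrightarrow R\dbb{\bt},\qquad
  t_i\longmapsto\sum_k\lambda_kt_{i,k}.
\]
If $\cH_R$ is a (T)-structure of finite rank over $R\dbb{t}$, then
$\cH=\psi^*\cH_R$ is one over $R\dbb{\bt}$, with
$\nabla_{t_{i,k}}=\partial_{t_{i,k}}+u^{-1}\lambda_k\psi(\Omega_i)$. We may also
regard $\cH$ as a $\bbk$-linear (T)-structure over $\bbk\dbb{\bt}$. By the chain
rule, a morphism $(f,\phi)$ induces a morphism $(\tilde f,\psi^*\phi)$ of these
$\bbk$-linear (T)-structures, where $\tilde f$ is defined by
$\sum_k\lambda_k\tilde f(t'_{j,k})=\psi(f(t'_j))$.

\begin{definition}
An \emph{equivariant F-bundle} is a pair $\cF=(\cH_R,U)$, where $\cH_R$ is as above
and $U$ is a $\bbk$-linear F-bundle structure on $\cH=\psi^*\cH_R$. Morphisms,
unfoldings and morphisms of unfoldings are those of $\cH_R$ whose induced
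$\bbk$-linear morphism respects $U$. We call $\cF$ \emph{maximal} if $\cH_R$ is. A
\emph{framing} of $\cF$ is a framing of $\cH_R$ that pulls back to a framing of the
F-bundle $(\cH,U)$.
\end{definition}

In \cite{HLYZZ} the data include an isomorphism $\alpha\colon\cH\simeq\psi^*\cH_R$,
which we treat as an identification. Taking $t$ finite loses nothing, because
either (IC) or the existence of a maximal unfolding bounds the number of variables
by the rank.

\section{Unfolding of equivariant F-bundles}

\subsection{Framing of (T)-structures}

The two lemmas of this subsection are needed only for parts (2) and (3) of
Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:framing}
Let $\cH_R$ be a (T)-structure of finite rank over $R\dbb{t_1,\dots,t_d}$. Each
trivialization of $\cH_R|_{t=0}$ is the restriction of exactly one framing. In this
framing $\Omega_i=\partial_{t_i}A$ for a unique $A\in\End_R(H)\dbb{t}$ with
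$A(0)=0$, and the partial derivatives of $A$ commute with each other.
\end{lemma}

We call $A$ the \emph{potential}.

\begin{proof}
Extend the trivialization arbitrarily. Put $E=\sum t_i\partial_{t_i}$ and
$C=\sum t_i\Omega_i$, and let a subscript $(m)$ denote the part of degree $m$ in
$t$. A gauge transformation $Q$ with $Q|_{t=0}=1$ replaces $C$ by the matrix $C'$
given by $QC'=uE(Q)+CQ$, that is,
\[
  C'_{(m)}-mu\,Q_{(m)}
  =C_{(m)}+\sum_{0<j<m}\big(C_{(j)}Q_{(m-j)}-Q_{(m-j)}C'_{(j)}\big)\qquad(m\ge1).
\]
A series in $u$ is uniquely the sum of a constant and a multiple of $u$. Hence
exactly one $Q$ makes $C'$ independent of $u$. Every framing has this property, so
there is at most one framing.

Now assume that $C$ is independent of $u$. Multiplying the flatness equation
$u(\partial_{t_j}\Omega_i-\partial_{t_i}\Omega_j)=[\Omega_i,\Omega_j]$ by $t_j$ and
summing over $j$ gives
\[
  u\big((E+1)\Omega_i-\partial_{t_i}C\big)=[\Omega_i,C].
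\]
If $\Omega_i$ is independent of $u$ in degrees $<m$, then so is the right side in
degree $m$, because $C_{(0)}=0$. The left side is divisible by $u$, so both vanish
in degree $m$. Thus $(m+1)\Omega_{i,(m)}=\partial_{t_i}C_{(m+1)}$, which is
independent of $u$. By induction, $\Omega_i=\partial_{t_i}A$ with
$A=\sum_{m\ge1}C_{(m)}/m$. Flatness now reads $[\Omega_i,\Omega_j]=0$.
\end{proof}

\begin{lemma}\label{lem:U}
An F-bundle structure $U$ on a framed (T)-structure over $\bbk\dbb{x}$ is
determined by $U|_{x=0}$. If $U_j(0)=0$ for all $j\ge2$, then $U_j=0$ for all
$j\ge2$.
\end{lemma}

\begin{proof}
For $j\ge0$, the coefficient of $u^j$ in $[U,\nabla_{x_i}]=0$ gives
\begin{equation}\label{eq:U}
  \partial_{x_i}U_j=[U_{j+1},\Omega_i]-\delta_{j,0}\,\Omega_i .
\end{equation}
This expresses the terms of degree $m+1$ of $U_j$ through the terms of degree
$\le m$ of $U_{j+1}$. Both claims follow by induction on $m$.
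\end{proof}

\subsection{Exponential twists}

\begin{construction}
Let $\cM$ be an $R$-linear (T)-structure of finite rank over $R\dbb{x}$, with $x$
countable. The operators $p_i=u\nabla_{x_i}$ generate a commutative $R$-algebra
$\cA$ of operators on $\cM$. Given a countable set of new variables $y=(y_b)$ and
elements $F_b\in\cA$, put
\[
  F=\sum_by_bF_b,\qquad g=e^{F/u},\qquad
  \cM^F=g\big(\cM\dbb{y}\big)\subset\cM[u^{-1}]\dbb{y}.
\]
Here $g$ is expanded as a power series in $y$. The ambient space
$\cM[u^{-1}]\dbb{y}$ is an $R\dbb{x,y,u}$-module. It has a flat connection, given by
the $\partial_{y_b}$ and by the $\nabla_{x_i}$ acting on coefficients. We call
$\cM^F$ the \emph{exponential twist} of $\cM$ by $F$.
\end{construction}

For a $\bbk$-linear F-bundle structure $U$ on $\cM$, define operators on
$\cM[u^{-1}]$ by
\[
  U\langle r_1,\dots,r_m\rangle=u^{-m}[r_1,[r_2,\dots[r_m,U]\dots]]
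  \qquad(m\ge0,\ r_j\in R).
\]
The condition (OC) says that they all preserve $\cM$. They commute with the
$\nabla_{x_i}$, since $U$, $u$ and $R$ do. For $m\ge1$ they also commute with $u$,
because $[U,u]=u^2$ commutes with $R$. Hence for $m\ge1$ they commute with the
$p_i$.

\begin{proposition}\label{prop:twist}
\begin{enumerate}[wide]
\item The twist $\cM^F$ is a (T)-structure over $R\dbb{x,y}$, and $g$ takes any
basis of $\cM$ to a basis of $\cM^F$. Evaluation at $y=0$ makes $\cM^F$ an
unfolding of $\cM$. Its residue in the direction $y_b$ is the endomorphism of the
fiber induced by $F_b$.
\item Let $U$ be a $\bbk$-linear F-bundle structure on $\cM$ satisfying (OC). Then
$U$, acting on coefficients, preserves $\cM^F$ and makes it an unfolding of the
F-bundle $(\cM,U)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We treat both parts together; for (1), omit everything involving $U$. Let $\cD$ be
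the ring of operators on $\cM$ generated by $R\dbb{x,u}$, the $p_i$, and the
$U\langle r_1,\dots,r_m\rangle$ with $m\ge1$. It contains $\cA$, and $u$ is central
in it. The generators $r\in R$ and $p_i$ of $\cA$ commute with $U$ and with the
generators of $\cD$, except for
\[
  [p_i,f]=u\,\partial_{x_i}f,\qquad [p_i,U]=-u\,p_i,\qquad
  [r,U\langle r_1,\dots,r_m\rangle]=u\,U\langle r,r_1,\dots,r_m\rangle,
\]
where $f\in R\dbb{x,u}$ and $m\ge0$. By the Leibniz rule, $[a,\cD]\subset u\cD$ and
$[a,U]\in u\cD$ for every $a\in\cA$. Since $[a/u,U]=u^{-1}[a,U]+a$, the map
$\ad(a/u)$ sends both $\cD$ and $U$ into $\cD$. Therefore
\begin{equation}\label{eq:conj}
  g^{-1}Xg=e^{-\ad(F/u)}X\ \in\ X+\cD\dbb{y}
  \qquad\text{for }X\in\cD\dbb{y}\text{ and for }X=U.
\end{equation}
So $g^{-1}Xg$ preserves $\cM\dbb{y}$, which means that $X$ preserves $\cM^F$. In
particular, $\cM^F$ is stable under $R\dbb{x,y,u}$, the $p_i$ and $U$. The identity
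\[
  g^{-1}(u\partial_{y_b})g=u\partial_{y_b}+F_b
\]
shows that it is stable under $u\partial_{y_b}$, and gives the residue in the
direction $y_b$.

It remains to prove freeness. Let $(e_j)$ be a basis of $\cM$. By \eqref{eq:conj},
\[
  \Theta\Big(\sum_jf_je_j\Big)=\sum_j(g^{-1}f_jg)\,e_j\qquad(f_j\in R\dbb{x,y,u})
\]
defines a map from $\cM\dbb{y}$ to itself. It is a power series in $y$ whose
coefficients are continuous operators on $\cM$ and whose constant term is the
identity. Hence it is invertible. Thus $g\Theta\colon\sum f_je_j\mapsto\sum f_j\,ge_j$
is a bijection onto $\cM^F$, and $(ge_j)$ is a basis, equal to $(e_j)$ at $y=0$. In
this basis each operator $X$ above reads $\Theta^{-1}(g^{-1}Xg)\Theta$, so it is
continuous. The Leibniz rules and flatness hold on $\cM^F$ because they hold on the
ambient space.
\end{proof}

\begin{remark}
The twist can be pictured as a shear of phase space: conjugation by $g$ fixes $p_i$,
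and $g^{-1}x_ig=x_i-\partial F/\partial p_i$. When $U$ is $R$-linear, it changes by a
Legendre transform, $g^{-1}Ug=U+\sum_ip_i\,\partial F/\partial p_i-F$.
\end{remark}

\subsection{The unfolding theorem}

\begin{theorem}[Existence]\label{thm:exist}
Let $\cF=(\cH_R,U)$ be an equivariant F-bundle. Assume that $v$ satisfies (IC) and
(GC), and that $\coker\mu_v$ is free. Then the (T)-structure $\cH_R$ has a maximal
unfolding $\cH_R'$ with cyclic vector $v$. If (OC) holds, then $\cH'_R$ underlies an
unfolding of $\cF$.
\end{theorem}

\begin{proof}
By (GC), there are polynomials $P_1,\dots,P_\ell$ over $R$ such that the vectors
$P_a(\mu)v$ project to a basis of $\coker\mu_v$. By (IC), these vectors and the
$\mu_iv$ form a basis of $H$. Put $p_i=u\nabla_{t_i}$ and $F=\sum_as_aP_a(p)$. By
Proposition~\ref{prop:twist}(1), $\cH'_R=\cH_R^F$ is an unfolding with residues
$\mu_i$ and $P_a(\mu)$. So it is maximal with cyclic vector $v$.

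In view of Proposition~\ref{prop:twist}(2), it now suffices to identify the
unfolding $\psi^*\cH'_R$ with a twist of $\cH=\psi^*\cH_R$. Substitution in both $t$
and $s$ gives a map $\psi\colon\cH_R[u^{-1}]\dbb{s}\to\cH[u^{-1}]\dbb{\bs}$, and by
the chain rule
\begin{equation}\label{eq:chain}
  \nabla_{t_{i,k}}\psi=\lambda_k\,\psi\,\nabla_{t_i},\qquad
  \partial_{s_{a,k}}\psi=\lambda_k\,\psi\,\partial_{s_a}.
\end{equation}
Write $1=\sum_kc_k\lambda_k$ with $c_k\in\bbk$, and put
\[
  \tilde p_i=\sum_kc_k\,u\nabla_{t_{i,k}},\qquad
  \tilde F=\sum_{a,k}s_{a,k}\,\lambda_kP_a(\tilde p).
\]
Then $\tilde p_i\psi=\psi p_i$, so $e^{\tilde F/u}\psi=\psi\,e^{F/u}$. By
Proposition~\ref{prop:twist}(1), $\psi$ therefore takes a basis of $\cH_R^F$ to a
basis of $\cH^{\tilde F}$. The resulting isomorphism
$\psi^*\cH'_R\simeq\cH^{\tilde F}$ is the identity at $\bs=0$, and it respects the
connections by \eqref{eq:chain}.
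\end{proof}

\begin{theorem}[Uniqueness]\label{thm:unique}
Assume that $v$ satisfies (GC'). Let $\cF_1$ and $\cF_2$ be unfoldings of $\cF$,
with $\cF_2$ maximal with cyclic vector $v$. Then there is exactly one morphism of
unfoldings $\cF_1\to\cF_2$.
\end{theorem}

\begin{proof}
Let $R\dbb{t,s}$ and $R\dbb{t,s'}$ be the respective bases. Fix a trivialization of
$\cH_R|_{t=0}$. Lemma~\ref{lem:framing} extends it to framings of the $R$-linear
(T)-structures of $\cF$, $\cF_1$ and $\cF_2$, with potentials $A$, $A_1$ and $A_2$.
By the uniqueness of framings, $A_1|_{s=0}=A=A_2|_{s'=0}$, and the bundle map of any
morphism of unfoldings is the identity in these framings. Compatibility with the
$u$-direction holds at the origin, so it is automatic by Lemma~\ref{lem:U}. Thus a
morphism of unfoldings amounts to a continuous $R$-algebra map
$f\colon R\dbb{t,s'}\to R\dbb{t,s}$ that commutes with the projections to $R\dbb{t}$
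and satisfies $f(A_2)=A_1$.

The linear part of $A_2v\in H\dbb{t,s'}$ is the map $\mu_v$ of $\cF_2$, which is
bijective. By the formal inverse function theorem, the components of $A_2v$ form a
coordinate system. Hence exactly one $f$ satisfies $f(A_2v)=A_1v$. It commutes with
the projections, since $A_1v$ and $A_2v$ both project to $Av$. The difference
$B=A_1-f(A_2)$ then satisfies $Bv=0$ and $B|_{s=0}=0$, and we must show that $B=0$.

The partial derivatives of $A_1$ commute, and by the chain rule so do those of
$f(A_2)$. Subtracting the two relations gives
\[
  [\partial_{s_a}B,\ \partial_{t_i}A_1]+[\partial_{s_a}f(A_2),\ \partial_{t_i}B]=0 .
\]
Give each $t_i$ weight $1$ and each $s_a$ weight $2$. Suppose that $B\neq0$, and let
$B_w$ be its nonzero part of lowest weight $w$. The second bracket has weight at
least $w-1$, so the part of weight $w-2$ reads $[\partial_{s_a}B_w,\mu_i]=0$. Each
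coefficient of $\partial_{s_a}B_w$ therefore commutes with the $\mu_i$ and kills $v$.
It then kills $R[\mu]v$, and vanishes by (GC'). So $B_w$ is independent of $s$,
which contradicts $B|_{s=0}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The existence in (1) is Theorem~\ref{thm:exist}. The necessity of (OC) is
Proposition~\ref{prop:OC}(2) below.

For (2), Theorem~\ref{thm:unique} gives a unique morphism in each direction. By
uniqueness again, both composites are identities.

For (3), restrict the given framing to $t=0$. By Lemma~\ref{lem:framing}, this
trivialization extends to exactly one framing of the unfolded $R$-linear
(T)-structure, and the restriction of that framing to $s=0$ is the given one. In its
pullback under $\psi$, the matrices $U_j$ with $j\ge2$ vanish at the origin. They
vanish identically by Lemma~\ref{lem:U}.
\end{proof}

\section{The order condition}

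\subsection{Necessity}

\begin{proposition}\label{prop:OC}
An equivariant F-bundle $\cF$ satisfies (OC) in each of the following cases:
\begin{enumerate}
\item $\bigcap_i\ker\mu_i=0$;
\item $\cF$ has a maximal unfolding.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), we show by induction on $m\ge0$ that $X=U\langle r_1,\dots,r_m\rangle$
preserves $\cH$. This is clear for $m=0$. If $X$ preserves $\cH$, it induces an
operator $\bar X$ on $\cH/u\cH\simeq H\dbb{\bt}$. The operator $u\nabla_{t_{i,k}}$
commutes with $X$ modulo $u$, and it induces $\lambda_k\theta_i$, where
$\theta_i=\psi(\Omega_i)|_{u=0}$. Hence $\bar X$ commutes with $r\theta_i$ for all
$r\in R$, and
\[
  \theta_i\,[r,\bar X]=[r\theta_i,\bar X]-[\theta_i,\bar X]\,r=0 .
\]
Since $\theta_i|_{\bt=0}=\mu_i$, the $\theta_i$ have no common kernel on $H\dbb{\bt}$,
as one sees on terms of lowest degree. So $[r,\bar X]=0$, which means that
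$u^{-1}[r,X]$ preserves $\cH$.

For (2), note that (OC) passes from an unfolding to its restriction, so we may assume
that $\cF$ is maximal, with cyclic vector $v$. Some $R$-linear combination of the
$\mu_i$ fixes $v$. It commutes with the $\mu_i$, so it fixes the basis $(\mu_iv)$ and
equals $\id_H$. Thus (1) applies.
\end{proof}

\subsection{Examples}

\begin{example}[Failure of existence without (OC)]\label{ex:counter}
Let $R=\bbk[\lambda]$ with basis $(\lambda^k)_{k\ge0}$. Let $H=Re_1\oplus Re_2$, and
define $N\in\End_R(H)$ by $Ne_1=e_2$ and $Ne_2=0$. Take $\cH_R=H\dbb{t,u}$ with one
variable $t$, and $\nabla_t=\partial_t+u^{-1}N$. On $\cH=H\dbb{t_0,t_1,\dots,u}$ we
have $\nabla_{t_k}=\partial_{t_k}+u^{-1}\lambda^kN$. Put
\[
  U=u^2\partial_u+\Big(\partial_\lambda-\sum_{k\ge0}\lambda^kt_k\Big)N .
\]
Since $N^2=0$, we get $[\nabla_{t_k},U]=-\lambda^kN+\lambda^kN=0$. So $(\cH_R,U)$ is
an equivariant F-bundle, and it is even framed. The vector $v=e_1$ satisfies (IC) and
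(GC), and $\coker\mu_v\simeq R$ is free. However, $[\lambda,U]=-N$ is not divisible by
$u$. By Proposition~\ref{prop:OC}(2), there is no maximal unfolding.
\end{example}

\begin{remark}
The step of \cite{HLYZZ} that fails here is the existence claim in Lemma~3.1(1),
according to which any value of $U$ at the origin extends to an F-bundle structure on
a framed (T)-structure. Besides \eqref{eq:U}, flatness requires $[U_0,\Omega_i]=0$,
which restricts the initial value. In Example~\ref{ex:counter}, a maximal unfolding
would force $U_0(0)=\partial_\lambda N$ to commute with $\lambda\cdot\id_H$.
\end{remark}

\begin{example}[Equivariant quantum cohomology]\label{ex:QH}
For the quantum connection of a flag variety \cite[\S4.1]{HLYZZ}, the ring $R$ is
graded, $H$ is a graded $R$-module, and $U=u^2\partial_u+U_0+uU_1$, where $U_0$ is
$R$-linear and $U_1$ is the grading operator of $H$. For homogeneous $r$ we get
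$U\langle r\rangle=[r,U_1]=-\deg(r)\,r\in R$. The higher commutators vanish, so (OC)
holds.
\end{example}

\begin{thebibliography}{99}

\bibitem{CFK}
I.~Ciocan-Fontanine and B.~Kim, \emph{Big $I$-functions}, in: Development of moduli
theory, Kyoto 2013, Adv. Stud. Pure Math. 69 (2016).

\bibitem{CG}
T.~Coates and A.~Givental, \emph{Quantum Riemann--Roch, Lefschetz and Serre}, Ann. of
Math. 165 (2007), 15--53.

\bibitem{DH}
L.~David and C.~Hertling, \emph{Meromorphic connections over F-manifolds},
arXiv:1912.03331.

\bibitem{Giv}
A.~Givental, \emph{Explicit reconstruction in quantum cohomology and K-theory},
arXiv:1506.06431.

\bibitem{Guest}
M.~A. Guest, \emph{Quantum cohomology via D-modules}, arXiv:math/0206212.

\bibitem{HM}
C.~Hertling and Yu.~Manin, \emph{Unfoldings of meromorphic connections and a
construction of Frobenius manifolds}, arXiv:math/0207089.

\bibitem{HLYZZ}
T.~Hinault, C.~Li, T.~Y. Yu, C.~Zhang and S.~Zhang, \emph{Unfolding of equivariant
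F-bundles and application to the mirror symmetry of flag varieties},
arXiv:2505.09950, version of May 2025.

\bibitem{HYZZ}
T.~Hinault, T.~Y. Yu, C.~Zhang and S.~Zhang, \emph{Decomposition and framing of
F-bundles and applications to quantum cohomology}, arXiv:2411.02266.

\bibitem{Iri06}
H.~Iritani, \emph{Quantum D-modules and equivariant Floer theory for free loop
spaces}, arXiv:math/0410487.

\bibitem{Iri08}
H.~Iritani, \emph{Quantum D-modules and generalized mirror transformations},
arXiv:math/0411111.

\bibitem{KM}
M.~Kontsevich and Yu.~Manin, \emph{Gromov--Witten classes, quantum cohomology, and
enumerative geometry}, Comm. Math. Phys. 164 (1994), 525--562.

\bibitem{LLYZ}
C.~Li, Z.~Liu, T.~Y. Yu and C.~Zhang, \emph{Convergence and semisimplicity of big
quantum cohomology of flag varieties}, arXiv:2610.28418.

\end{thebibliography}

\end{document}
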